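\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\begin{document}
\title{Nonexistence of Leray-type self-similar singularities for the 3D Euler equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study self-similar blow-up for the 3D incompressible Euler equations with Leray's scaling, the critical one that leaves circulation invariant. No symmetry and no decay are assumed. We prove that a smooth profile of sublinear growth is constant, unless the flow in similarity variables has infinitely many stagnation points or a heteroclinic cycle. In particular, no nontrivial smooth profile is locally outgoing. With no condition on the stagnation points, we also exclude every profile whose radial velocity at infinity has a nondegenerate maximum. The main step is a unique continuation theorem: a band of closed streamlines cannot end at a closed streamline.
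\end{abstract}

\section{Incompressible Euler equations}

The motion of an ideal homogeneous fluid in $\R^3$ is governed by
\[
\mathrm{(E)}\qquad \frac{\partial v}{\partial t}+(v\cdot\nabla)v=-\nabla p,\qquad \dv v=0 .
\]
Solutions that blow up from smooth data have recently been constructed by multi-scale cascades \cite{oai,swz}. The known self-similar singularities, on the other hand, involve a boundary \cite{ch} or a profile of limited regularity \cite{elg,swzz}. Whether a smooth self-similar singularity exists in $\R^3$ is open. Such a solution has the form
\begin{equation}\label{vel}
v(x,t)=\frac1{(T_*-t)^{\frac{\alpha}{\alpha+1}}}V\left(\frac{x}{(T_*-t)^{\frac1{\alpha+1}}}\right),
\end{equation}
where the profile satisfies
\[
\mathrm{(SE)}\qquad \frac{\alpha}{\alpha+1}V+\frac1{\alpha+1}(x\cdot\nabla)V+(V\cdot\nabla)V=-\nabla P,\qquad \dv V=0 .
\]
Chae \cite{chae} excluded profiles whose vorticity $\Omega=\curl V$ lies in $L^p$ for all small $p>0$. Chae and Shvydkoy \cite{cs} treated $V\in L^p$ for certain ranges of $\alpha$. Constantin, Ignatova and Vicol \cite{civ} showed that $\alpha\le1$ for axisymmetric profiles, and for general profiles that have an outgoing property.

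This paper concerns the endpoint $\alpha=1$, which those results leave open. It is the scaling proposed by Leray \cite{ler} for the Navier--Stokes equations. There it was excluded in \cite{nrs,tsai} by a maximum principle that has no inviscid counterpart. It is also the only scaling that preserves circulation, and for this reason Pomeau and his collaborators proposed it for (E) \cite{pom,glp}. Numerical evidence for such a singularity has recently been reported in \cite{gda}. The expected decay is $|V|\sim|x|^{-1}$, $|\Omega|\sim|x|^{-2}$, to which neither \cite{chae} nor the condition $V\in L^3$ of \cite{cs} applies.

From now on $\alpha=1$. We set
\[
W=\frac x2+V,\qquad H=P+\frac12|V|^2+\frac12x\cdot V,\qquad \kappa=\frac32 .
\]
The function $H$ is the head pressure of \cite{nrs}. The system (SE) becomes
\begin{equation}\label{ber}
W\times\Omega=\nabla H,\qquad \dv W=\kappa,\qquad \curl W=\Omega .
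\end{equation}
Consequently $W\cdot\nabla H=\Omega\cdot\nabla H=0$, and
\begin{equation}\label{vor}
(W\cdot\nabla)\Omega=(\Omega\cdot\nabla)W-\kappa\Omega,\qquad \Delta W=-\curl\Omega .
\end{equation}
The integral curves of $W$ are the particle paths in similarity variables. We call them \emph{streamlines}, and we call the zeros of $W$ \emph{stagnation points}. A \emph{closed streamline} is a nonconstant periodic one. A \emph{heteroclinic cycle} is a finite sequence of nonconstant streamlines running from $z_1$ to $z_2$, \dots, from $z_k$ to $z_1$, where $k\ge1$ and the $z_j$ are stagnation points.

\begin{theorem}\label{main}
Let $V\in C^\infty(\R^3;\R^3)$ solve (SE) with $\alpha=1$, and let $|V(x)|=o(|x|)$ as $|x|\to\infty$. If $W$ has finitely many stagnation points and no heteroclinic cycle, then $V$ is constant.
\end{theorem}

\noindent{\it Remark 1.1.} Suppose, as in the local outgoing condition of \cite{civ}, that there are finitely many stagnation points $z$ and that $(x-z)\cdot W(x)\ge0$ near each of them. Then no nonconstant streamline tends to a stagnation point in forward time, so there is no cycle. Thus no nonconstant smooth, sublinear, locally outgoing profile has $\alpha=1$.\\

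\noindent{\it Remark 1.2.} The growth condition cannot be relaxed to $V=O(|x|)$. Indeed, $W=f(x_1^2+x_2^2)(-x_2,x_1,0)+(0,0,\frac32x_3)$ solves (\ref{ber}) for every smooth bounded $f>0$. Its only stagnation point is the origin, and it satisfies the condition of Remark 1.1.\\

The next result needs no assumption on the stagnation points.

\begin{theorem}\label{morse}
Let $V\in C^3$ solve (SE) with $\alpha=1$ near the closed ball $\bar B_R$, and let $x\cdot W>0$ on $\partial B_R$. Then the restriction of $H$ to $\partial B_R$ has no nondegenerate local maximum.
\end{theorem}

\noindent{\it Remark 1.3.} Suppose that $V$ has the expected behavior at infinity, namely $RV(Rx)\to V_\infty(x)$ and $P(Rx)\to0$ in $C^2(S^2)$ as $R\to\infty$. Then $V_\infty$ is the restriction to $S^2$ of the velocity at time $T_*$, and $H(Rx)\to\frac12x\cdot V_\infty(x)$ in $C^2(S^2)$. Hence $x\cdot V_\infty$ has no nondegenerate local maximum. This rules out an open and dense set of radial velocities.\\

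We do not exclude profiles that have both a degenerate maximum of this kind and either a heteroclinic cycle or infinitely many stagnation points. Nor do we address $\alpha<1$.

Theorem \ref{main} will be deduced from the following local result, which is proved in Section 2.

\begin{theorem}\label{local}
Let $W$ be a $C^\infty$ solution of (\ref{ber}) near a closed streamline $\gamma$. Suppose there is $T'$ such that every neighborhood of $\gamma$ contains uncountably many closed streamlines of period at most $T'$. Then the closed streamlines contained in a suitable neighborhood of $\gamma$ fill a smooth annulus or M\"obius band that has $\gamma$ in its interior.
\end{theorem}

For analytic $W$ this is immediate. For smooth $W$ the difficulty is that the vorticity may vanish to infinite order at the edge of a band. Remark 1.2 shows that this does happen.

Our use of the level sets of $H$ follows Arnold's analysis of steady flows \cite{arn}. Circulation and the dynamics of $W$ are also the tools of \cite{civ}. The regularity argument of Section 2 is related to the analyticity of streamlines of steady flows \cite{nad,kn}, and it uses the parameter trick of \cite{ang,eps}. The final iteration is in the spirit of Levinson's log-log theorem \cite{lev}.

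For a closed streamline $\gamma$ of period $T$ we write
\[
I(\gamma)=\oint_\gamma W\cdot dx=\int_0^T|W|^2\,dt>0 .
\]
Along a $C^1$ family $\gamma_\xi$ with continuous period, (\ref{ber}) gives
\begin{equation}\label{dI}
\frac{d}{d\xi}I(\gamma_\xi)=\int_0^T\Omega\cdot(\partial_\xi\gamma\times W)\,dt=T\,\frac d{d\xi}H(\gamma_\xi).
\end{equation}

\begin{lemma}\label{level}
Under the hypotheses of Theorem \ref{morse}, let $M$ be a component of a regular level set of $H$ in $\bar B_R$. Then $M$ is an annulus with boundary on $\partial B_R$, and it contains a closed streamline. Every closed streamline $\gamma\subset M$ belongs to a family parametrized by the value of $H$. For either boundary circle $C$ of $M$,
\begin{equation}\label{I0}
I(\gamma)=\Big|\oint_CW\cdot dx\Big|\le I_0:=\int_{\partial B_R}|\Omega|\,dS .
\end{equation}
\end{lemma}
{\bf Proof.} The field $W$ is tangent to $M$, has no zero on $M$ by (\ref{ber}), and points outward along $\partial M$. The surface $M$ is not closed, because the flux of $W$ out of a bounded region is positive. It is orientable and has Euler characteristic zero, so it is an annulus. Backward streamlines stay in $M$, and the Poincar\'e--Bendixson theorem gives a closed one.

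A closed streamline $\gamma\subset M$ cannot bound a disc in $M$, since the disc would contain a zero. So $\gamma$ is homologous to $\pm C$. As $\Omega$ is tangent to $M$, Stokes' theorem on $M$ and then on the sphere gives (\ref{I0}).

The return map of $\gamma$ preserves $H$ and has determinant $e^{\kappa T}$. Its derivative along the level curve is therefore $e^{\kappa T}\ne1$, and the implicit function theorem gives the family. $\square$\\

\noindent{\bf Proof of Theorem \ref{morse}.} Suppose there is a nondegenerate local maximum, with value $a_0$. For $a<a_0$ close to $a_0$, the level $\{H=a\}$ on the sphere contains a small circle $C_a$ around it. The function $J(a)=\oint_{C_a}W\cdot dx$ is $C^1$ and tends to $0$ as $a\nearrow a_0$.

Since $H\in C^3$, almost every $a$ is a regular value of $H$ in $\bar B_R$. For such $a$, Lemma \ref{level} and (\ref{dI}) give $(J^2)'=2IT>0$. Thus $J^2$ is nonnegative and strictly increasing, and it cannot tend to $0$. $\square$\\

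\noindent{\bf Proof of Theorem \ref{main}.} Let $\phi_t$ be the flow of $W$. It is complete, and it multiplies volumes by $e^{\kappa t}$. Fix $R$ such that $x\cdot W>0$ for $|x|\ge R$. Bounded sets stay bounded under the backward flow, and all closed streamlines lie in $B_R$.

\emph{Step 1: constant $H$.} Suppose that $H$ is constant. Away from the stagnation points we have $\Omega=fW$, and $\dv\Omega=0$ gives
\begin{equation}\label{f}
f(\phi_{-t}x)=e^{\kappa t}f(x).
\end{equation}
If $f\ne0$ on a closed ball $A$, then $|W(\phi_{-t}x)|\le Ce^{-\kappa t}$ for $x\in A$ and $t>0$. Hence $\phi_{-t}A$ lies within distance $Ce^{-\kappa t}$ of the finite stagnation set, and its volume is $O(e^{-3\kappa t})$. But this volume equals $e^{-\kappa t}|A|$, a contradiction. So $\Omega=0$, and $V$ is harmonic and sublinear, hence constant.

It remains to show that $H$ cannot be nonconstant. Suppose it is.

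\emph{Step 2: a surface of closed streamlines.} By Sard's theorem and Lemma \ref{level}, there is a closed streamline $\gamma_0$ on a regular level, and it satisfies the hypothesis of Theorem \ref{local}. Every streamline in a band given by that theorem satisfies the hypothesis again. So these bands fit together into an injectively immersed surface without boundary. Let $\Sigma$ be its component containing $\gamma_0$.

The set $\mathcal O$ of streamlines in $\Sigma$ is a connected one-dimensional manifold. Its boundary points, if any, are the central curves of M\"obius bands. We claim that $I\le I_0$ in the interior of $\mathcal O$. The set where $dH\neq0$ along $\mathcal O$ is nonempty, and streamlines on regular levels are dense in it. So (\ref{I0}) holds on its closure. On each complementary interval $I$ is constant by (\ref{dI}), and the claim follows.

\emph{Step 3: each end of $\Sigma$ shrinks to a stagnation point.} Let $\gamma_\tau$, $\tau\to\infty$, parametrize an end of $\mathcal O$, and put
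\[
D(\tau)=\min_{W(z)=0}\ \max_{x\in\gamma_\tau}|x-z| .
\]
If $D(\tau)\to0$, then by continuity $\gamma_\tau$ converges to a single stagnation point. Otherwise some sequence $\gamma_{\tau_n}$, $\tau_n\to\infty$, converges in the Hausdorff distance to a compact, connected, invariant set $K$ that contains a point where $W\ne0$.

Suppose the periods have a bounded subsequence. Then $K$ is a closed streamline satisfying the hypothesis of Theorem \ref{local}. The subsequence eventually lies in the band of $K$, so it converges in $\mathcal O$. This is impossible for an end.

So the periods tend to infinity. By Step 2, every streamline in $K$ then satisfies $\int_\R|W|^2dt\le I_0$. Hence it converges to a stagnation point in each time direction.

Let $z\in K$ be a stagnation point, and take a small closed ball around $z$ that contains no other stagnation point and does not contain $K$. The curve $\gamma_{\tau_n}$ passes arbitrarily close to $z$ and then leaves this ball, after a time that tends to infinity. A limit of the exit points belongs to $K$, and its backward streamline stays in the ball. Thus a nonconstant streamline in $K$ issues from every stagnation point of $K$. Following such streamlines in succession gives a heteroclinic cycle, contrary to the hypothesis.

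\emph{Step 4: conclusion.} By Step 3, the closure $\bar\Sigma$ is a topological closed surface, or a closed surface with two points identified. By Alexander duality with $\Z_2$ coefficients, $\R^3\setminus\bar\Sigma$ has a bounded component $G$. The flow preserves $\bar\Sigma$, and therefore $G$. Hence $0<|G|=e^{\kappa t}|G|<\infty$ for all $t$, which is absurd. $\square$

\section{Continuation of closed streamlines}

In this section we prove Theorem \ref{local}. The letters $c,C$ denote positive constants. A function is of Gevrey class $G^\sigma$ if its derivatives of order $k$ are locally bounded by $C^{k+1}k!^\sigma$.

We shall see that the vorticity beyond a possible edge is extremely small, and that the solution is then almost analytic along the unstable manifold of the edge. This forces the drift across the band to vanish beyond the edge as well.

\subsubsection*{A. Adapted coordinates}

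Let $\gamma$ be a closed streamline of period $T$ whose return map has multipliers $1$ and $e^{\Lambda_0}$, where $\Lambda_0=\kappa T$. Approximate $\gamma$ and a Floquet frame along it by trigonometric polynomials. This gives a real analytic chart $x=\Xi(y,\theta)$, $y\in\R^2$, $\theta\in\R/\Z$, on a neighborhood of $\gamma$, with $W\cdot\nabla\theta>0$. The streamlines solve
\[
\frac{dy}{d\theta}=b(y,\theta):=\frac{W\cdot\nabla y}{W\cdot\nabla\theta}.
\]
The curve $\gamma$ is $y=p^0(\theta)$, and we can make $D_yb(p^0(\theta),\theta)$ as close as we wish to $A_0=\mathrm{diag}(0,\Lambda_0)$.

The map
\begin{equation}\label{iso}
(q,\eta)\mapsto(q'-A_0q+\eta e_1,\ q_1(0))
\end{equation}
is an isomorphism from $C^1(\R/\Z;\R^2)\times\R$ onto $C^0(\R/\Z;\R^2)\times\R$. So for small $\xi$ there are a unique periodic $p(\xi,\cdot)$ near $p^0$ and a unique small number $h(\xi)$ such that
\begin{equation}\label{LS}
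\partial_\theta p=b(p,\theta)-h(\xi)e_1,\qquad p_1(\xi,0)=p^0_1(0)+\xi .
\end{equation}
They are smooth in $\xi$, and $\partial_\xi p$ is close to $e_1$. Since $1$ is a multiplier, $h(0)=h'(0)=0$.

For fixed $\xi$, the curve $p(\xi,\cdot)$ is a periodic solution of $y'=b-h(\xi)e_1$. It has a Floquet exponent $\Lambda(\xi)$ near $\Lambda_0$ and another near $0$. Its strong unstable manifold has a linearizing parametrization that is smooth in all variables, including $\xi$ (apply \cite{cfl} to the period map). That is, there is a smooth $Y(\xi,s,\theta)$, with $Y(\xi,0,\theta)=p(\xi,\theta)$ and $\partial_sY$ close to $e_2$, such that
\begin{equation}\label{Y}
EY=b(Y,\theta)-h(\xi)e_1,\qquad E:=\partial_\theta+\Lambda(\xi)s\,\partial_s .
\end{equation}
We use $(\xi,s,\theta)$ as coordinates, and we write $X=\Xi(Y,\theta)$ for the corresponding point of $\R^3$. By (\ref{Y}), the streamlines solve
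\begin{equation}\label{flow}
\frac{d\xi}{d\theta}=h(\xi)a_1,\qquad \frac{ds}{d\theta}=\Lambda(\xi)s+h(\xi)a_2,
\end{equation}
with smooth functions $a_1>\frac12$ and $a_2$.

Fix a small $\rho$ and work in the tube $|\xi|,|s|\le\rho$. Streamlines cross the faces $|s|=\rho$ outward. The closed streamlines contained in the tube are exactly the curves $s=0$, $\xi=\mathrm{const}$, with $h(\xi)=0$.

\begin{pro}\label{edge}
The zeros of $h$ cannot both accumulate at $0$ from the left and be nowhere dense in an interval $(0,\varepsilon)$.
\end{pro}

In Parts B, C and D we assume that they do both, and we derive a contradiction. Then $h$ vanishes to infinite order at $0$, and
\begin{equation}\label{m}
0<m(\xi):=\max_{[0,\xi]}|h|\le C_M\xi^M\qquad\mbox{for all $\xi>0$ and all $M$.}
\end{equation}

\subsubsection*{B. The vorticity near an edge}

\begin{lemma}\label{small}
If $\varepsilon$ is small, the following hold for $|s|\le\rho$.

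(i) If $-\varepsilon<\xi<0$ and $h(\xi)\ne0$, then $\Omega=0$ at $(\xi,s,\theta)$.

(ii) If $0\le\xi\le\xi_1<\varepsilon$, then $|\Omega|+|\Delta W|\le C\exp(-c\,m(\xi_1)^{-1/2})$ at $(\xi,s,\theta)$.
\end{lemma}
{\bf Proof.} Let $J$ be an open interval on which $h\neq0$, and suppose that the backward flow (\ref{flow}) drives $\xi\in J$ toward an endpoint that is a zero of $h$. All backward streamlines in $\{\xi\in J\}$ then stay in this set and converge to the same closed streamline. So $H$ is constant there, and $\Omega=fW$. The function $f$ is bounded because $W\ne0$ in the tube, and (\ref{f}) gives $f=0$.

This proves (i). It also gives $\Omega=0$ for small $\xi\geq0$, by density, if the zeros of $h$ accumulate at $0$ from the right or if $h>0$ to the right of $0$.

It remains to prove (ii) when $h<0$ on $(0,2\varepsilon)$. Write $m=m(\xi_1)$. By (\ref{m}), $\sqrt m\le\xi_1$. Since $h''$ is bounded, we get $|h'(\xi_1)|\le C\sqrt m$, and so $|h|\le Cm$ on $[0,\xi_1+2\sqrt m]$. Put $n=c/\sqrt m$ with $c$ small. During a $\theta$-interval of length $n$, backward streamlines from $\{0<\xi\le\xi_1\}$ stay in $\mathcal U=\{0<\xi\le\xi_1+\sqrt m\}$. Those from $\mathcal U$ stay in $\{0<\xi\le\xi_1+2\sqrt m\}$.

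Take a point of $\mathcal U$ and follow it backward for the interval $n$, to a point $q$. Consider the segment through $q$ on which only $s$ varies. The sets of its points that exit through $s=\rho$ and through $s=-\rho$ are relatively open, disjoint and nonempty. So some point $q^*$ of the segment never exits. Its forward streamline converges to $\gamma$, and hence $H(q^*)=H(\gamma)$.

For small $\rho$, (\ref{flow}) shows that the difference of the streamlines through $q$ and $q^*$ stays in the cone $|\delta\xi|\le|\delta s|$, and that $|\delta s|$ grows at rate at least $\Lambda_0/2$. Both streamlines remain in the tube during the interval $n$. Therefore $|q-q^*|\le Ce^{-\Lambda_0n/2}$, and
\[
|H-H(\gamma)|\le Ce^{-cn}\qquad\mbox{in }\mathcal U .
\]
By (\ref{m}), $e^{-cn}$ is smaller than any power of the width of $\mathcal U$. Interpolation with the bounded higher derivatives gives the same estimate for $\nabla H$ and $\nabla^2H$, with a smaller $c$.

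Now write $\Omega=fW+\Omega_\perp$, where $\Omega_\perp=\nabla H\times W/|W|^2$. Then
\[
W\cdot\nabla f+\kappa f=-\dv\Omega_\perp=O(e^{-cn})\qquad\mbox{in }\mathcal U .
\]
Integrating along backward streamlines, we get $|f|\le Ce^{-cn}$ for $0<\xi\le\xi_1$. This bounds $\Omega$, and one more interpolation bounds $\Delta W=-\curl\Omega$. $\square$

\subsubsection*{C. Gevrey regularity at an edge}

Fix $\delta>0$ with $3\delta<\min(\varepsilon,\rho)$. Let $\T=\{\xi^2+s^2\le4\delta^2\}$, $\T^-=\T\cap\{\xi\le0\}$ and $S=\T\cap\{\xi=0\}$. Let $\psi$ be a smooth cutoff that equals $1$ near $\T$ and is supported in $\{\xi^2+s^2<9\delta^2\}$.

By Lemma \ref{small}, $\Omega$ vanishes to infinite order on $S$. So $g=\psi\,\mathbf 1_{\{\xi>0\}}\Delta W$ is smooth. We put
\[
N(x)=-\frac1{4\pi}\int\frac{g(x')}{|x-x'|}\,dx',\qquad u=W-N .
\]
Then $u$ is smooth, and
\begin{equation}\label{u}
\Delta u=-\curl(\mathbf 1_{\{\xi<0\}}\Omega)\qquad\mbox{in }\T .
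\end{equation}
For $x\in\T^-$ and $x'\in\mathrm{supp}\,g$ we have $\xi(x')\le C|x-x'|$. Lemma \ref{small} and (\ref{m}) therefore give $|g(x')|\le C_M\exp(-|x-x'|^{-M})$ for every $M$. Hence, for every $\sigma>1$,
\begin{equation}\label{N}
\frac{|g(x')|}{|x-x'|^{k}}\le C^{k+1}k!^{\sigma-1},\qquad |\nabla^kN(x)|\le C^{k+1}k!^\sigma\qquad(x\in\T^-,\ k\ge0).
\end{equation}

\begin{lemma}\label{gev}
For every $\sigma>1$, the function $u$ is of class $G^\sigma$ on the side $\xi\ge0$, up to $S$, in a neighborhood of $\gamma$.
\end{lemma}
{\bf Proof.} \emph{Step 1: the equations.} Let $U=u\circ X$. Let $Z=\Omega\circ X$ on $\T^-$, and $Z=0$ elsewhere. On $\T^-$ we have
\[
EX=\frac{W}{W\cdot\nabla\theta}-h(\xi)\,\partial_{y_1}\Xi,\qquad EZ=\frac{(DW-\kappa)Z}{W\cdot\nabla\theta},
\]
with the right sides evaluated at $X$. The first equation is (\ref{Y}). The second follows from (\ref{vor}) where $h(\xi)=0$, and from Lemma \ref{small}(i) where $h(\xi)\ne0$.

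Substitute $W=U+N(X)$ and $DW=DU(DX)^{-1}+DN(X)$. With $w=(X,Z)$, the two equations take the form
\begin{equation}\label{G}
Ew=\mathcal G(w,U)\qquad\mbox{on }\T^- .
\end{equation}
The first component of $\mathcal G$ is a pointwise function of $\xi,X,U$. The second is a pointwise function of $X,U,Z,DX,DU$. By (\ref{N}), both are of class $G^\sigma$ in all arguments other than $\xi$, for $X\in\T^-$.

Equation (\ref{u}) is in divergence form. Pulled back by $X$, it reads
\begin{equation}\label{A}
\dv\mathcal A(DX,DU,Z)=0\qquad\mbox{in }\T .
\end{equation}
Here $\mathcal A$ is a rational function. It is linear in $(DU,Z)$, and its dependence on $DU$ is that of a scalar uniformly elliptic operator acting on each component.

\emph{Step 2: a deformation.} Let $\chi=\chi_1(\xi)(\delta^2-s^2)_+^4$, where $\chi_1\in C_c^\infty(-\delta,\delta)$ and $\chi_1(0)=1$. Let $L$ be either $\partial_s$ or $E$. For small real $\mu$, let $S_\mu$ move each point $q$ along the flow of $L$ for the time $\mu\chi(q)$. This is a $C^3$ diffeomorphism that preserves $\xi$. On $\T^-$ we set $w^\mu=w\circ S_\mu$. For $\xi>0$ we set $Z^\mu=0$ and
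\[
(X^\mu-X)(\xi,s,\theta)=3(X^\mu-X)(-\xi,s,\theta)-2(X^\mu-X)(-2\xi,s,\theta),
\]
where $X^\mu-X$ is understood to vanish for $\xi\le-\delta$.

Then $X^\mu$ is a $C^{1,1/2}$ parametrization of $\T$. It agrees with $X$ near $\partial\T$ and respects the two sides of $S$. Put $U^\mu=u\circ X^\mu$. The triple $(X^\mu,Z^\mu,U^\mu)$ depends smoothly on $\mu$ in $C^{1,1/2}\times C^{1/2}\times C^{1,1/2}$. It satisfies (\ref{A}) weakly, $U^\mu=U$ on $\partial\T$, and
\begin{equation}\label{Gmu}
(Ew)\circ S_\mu=\mathcal G(w^\mu,U^\mu)\qquad\mbox{on }\T^- .
\end{equation}

A subscript $n\ge1$ will denote the $n$-th Taylor coefficient at $\mu=0$. On $\T^-$,
\begin{equation}\label{coef}
w_n=\frac{\chi^n}{n!}L^nw,\qquad U_n=\frac{\chi^n}{n!}L^nU,\qquad (Ew)_n=\frac{\chi^n}{n!}L^nEw .
\end{equation}
Using the H\"older norms above, and a large constant $K$, we define
\[
A_n=\|w_n\|+\|U_n\|,\qquad R_n=\sum_{k\ge2}K^kk!^{\sigma-1}\sum_{\substack{n_1+\dots+n_k=n\\ n_i\ge1}}A_{n_1}\cdots A_{n_k}.
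\]
H\"older spaces are algebras, so Fa\`a di Bruno's formula and (\ref{Gmu}) give
\begin{equation}\label{e1}
\|(Ew)_n\|\le CA_n+R_n .
\end{equation}
The $n$-th coefficient of (\ref{A}) is a Dirichlet problem $\dv(a\nabla U_n)=\dv F_n$ with $U_n=0$ on $\partial\T$. The matrix $a$ is smooth, elliptic and independent of $n$, and $\|F_n\|_{C^{1/2}}\le C(\|w_n\|+R_n)$. The Schauder estimate \cite[Section 8.11]{gt} gives
\begin{equation}\label{e2}
\|U_n\|\le C(\|w_n\|+R_n).
\end{equation}

\emph{Step 3: the gain from transport.} If $L=E$, then $w_n=\frac\chi n(Ew)_{n-1}$, and so $\|w_n\|\le C\|(Ew)_{n-1}\|$.

If $L=\partial_s$, we use $E\partial_s^n=\partial_s^nE-n\Lambda\partial_s^n$ and $E\chi=-8\Lambda s^2\chi/(\delta^2-s^2)$. On the box $-\delta\le\xi\le0$, $|s|\le\delta$, these identities give
\[
(\delta^2-s^2)Ew_n+n\Lambda(\xi)(\delta^2+7s^2)\,w_n=(\delta^2-s^2)(Ew)_n .
\]
The vector field $(\delta^2-s^2)E$ is smooth and tangent to the faces of the box. Integrate along its backward flow. The flow at time $-t$ has $C^2$ norm at most $Ce^{Ct}$, and the integrating factor has $C^2$ norm at most $C(1+nt)^2e^{(C-cn)t}$. For large $n$ it follows that
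\[
\|w_n\|\le\frac Cn\|(Ew)_n\| .
\]
The norm of $w_n$ on $\T$ is controlled by its norm on the box, since it is obtained from there by reflection and extension by zero.

In both cases, (\ref{e1}) and (\ref{e2}) yield an $n_0$ such that
\begin{equation}\label{rec}
A_n\le C(A_{n-1}+R_{n-1}+R_n)\qquad(n\ge n_0).
\end{equation}

\emph{Step 4: majorants.} Let $B_n=A_n/n!^{\sigma-1}$. For $n_i\ge1$ we have $k!\,n_1!\cdots n_k!\le(n_1+\dots+n_k)!$. So (\ref{rec}) shows by induction that $B_n$ is at most the $n$-th coefficient of the solution of
\[
B=\sum_{1\le n<n_0}B_n\mu^n+C\Big(\mu B+(1+\mu)\sum_{k\ge2}K^kB^k\Big),\qquad B(0)=0 .
\]
This solution is analytic by the implicit function theorem. Hence $A_n\le C^{n+1}n!^{\sigma-1}$. By (\ref{coef}), on $S\cap\{|s|\le\delta/2\}$,
\[
|\partial_s^n(X,U)|+|E^n(X,U)|\le C^{n+1}n!^\sigma .
\]
In the local coordinates $(se^{-\Lambda_0\theta},\theta)$ on $S$, these are bounds on the two pure derivatives. Multiplying by a $G^\sigma$ cutoff and using Plancherel's theorem, we obtain the same bounds on the mixed derivatives. Thus, near $\gamma$, the surface $S$ and the restriction $u|_S$ are of class $G^\sigma$.

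By (\ref{u}), $u$ is harmonic for $\xi>0$. We now use the classical boundary regularity theorem in Gevrey classes: a harmonic function that is smooth up to a $G^\sigma$ piece of boundary, and has $G^\sigma$ values on it, is $G^\sigma$ up to that piece \cite{fri}, \cite[Chapter 8]{lm}. This proves the lemma. $\square$

\subsubsection*{D. Propagation of smallness}

We now regard $W$ as a function of $(y,\theta)$.

\begin{lemma}\label{hol}
Given $K$, there are $c,C$ with the following property. Let $\xi_0$ be small and $0<r\le c$. Let $\hat W(y,\theta)$ be continuous, and holomorphic in $y$ for $|y-p(\xi_0,\theta)|<r$. Assume that its $y$-derivatives of order at most two are bounded by $K$, and that
\[
|\hat W-W|+|D_y(\hat W-W)|\le cr\qquad\mbox{at }y=p(\xi_0,\theta).
\]
Then there is a holomorphic function $\hat h$ on $|\xi-\xi_0|<cr$, with $|\hat h|\le C$, such that for real $\xi$
\[
|h(\xi)-\hat h(\xi)|\le C\sup_\theta|W-\hat W|(p(\xi,\theta),\theta).
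\]
\end{lemma}
{\bf Proof.} The field $b$ is an analytic function of $(W,y,\theta)$. Define $\hat b$ from $\hat W$ by the same formula. Write (\ref{LS}), with $\hat b$ in place of $b$, as a fixed point problem by inverting (\ref{iso}).

On a complex ball of radius $c_1r$ around $(p(\xi_0,\cdot),h(\xi_0))$, the matrix $D_y\hat b$ is close to $A_0$. For $|\xi-\xi_0|<cr$, with $c$ small compared with $c_1$, the map is therefore a uniform contraction of this ball. Its fixed point $(\hat p,\hat h)$ is holomorphic in $\xi$. For real $\xi$, the pair $(p(\xi,\cdot),h(\xi))$ lies in the ball and solves the problem up to the error $(b-\hat b)(p(\xi,\theta),\theta)$. This gives the estimate. $\square$

\begin{lemma}\label{fast}
For every $M$ we have $m(\xi)\le\exp(-\xi^{-M})$ for all sufficiently small $\xi>0$.
\end{lemma}
{\bf Proof.} Fix $\sigma>1$. For $k\ge2$, let $\hat W$ be the Taylor polynomial of degree $k$ of $W(\cdot,\theta)$ at $p^0(\theta)$. By (\ref{N}) and Lemma \ref{gev}, the coefficients of degree $j$ are bounded by $C^{j+1}j!^{\sigma-1}$. So Lemma \ref{hol} applies with $\xi_0=0$, $r=ck^{1-\sigma}$, and $K$ independent of $k$.

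We claim that for small $\xi>0$,
\begin{equation}\label{rem}
|W-\hat W|(p(\xi,\theta),\theta)\le(Ck^{\sigma-1}\xi)^{k+1}.
\end{equation}
For the part $u$ this is Taylor's formula, because the segment from $p^0(\theta)$ to $p(\xi,\theta)$ lies on the side $\xi\ge0$.

For the part $N$, let $x_0$ and $x$ be the points of $\R^3$ corresponding to the ends of that segment, and let $d=|x'-x_0|$. The kernel $|\Xi(y,\theta)-x'|^{-1}$ is holomorphic and $O(1/d)$ for $|y-p^0(\theta)|<cd$. Treating the cases $\xi\ll d$ and $\xi\gtrsim d$ separately, we see that its Taylor remainder is at most
\[
(C\xi/d)^{k+1}\big(d^{-1}+|x-x'|^{-1}\big).
\]
Integrating against $|g|$ and using (\ref{N}) at $x_0$, we get (\ref{rem}).

Since $h$ vanishes to infinite order at $0$, (\ref{rem}) shows that $\hat h$ vanishes to order $k+1$ there. Schwarz's lemma gives $|\hat h(\xi)|\le C(Ck^{\sigma-1}|\xi|)^{k+1}$. Hence $|h(\xi)|\le Ce^{-k}$ for $0\le\xi\le ck^{1-\sigma}$. As $k$ and $\sigma>1$ are arbitrary, the lemma follows. $\square$\\

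\noindent{\bf Proof of Proposition \ref{edge}.} Put $\ell(\xi)=-\log m(\xi)$. This function is finite and nonincreasing, and it tends to infinity as $\xi\searrow0$. Fix a small $\xi_1>0$, and write $\ell_1=\ell(\xi_1)$ and $\eta=\exp(-\ell_1^2)$. By Lemma \ref{small}(ii),
\[
|\Delta W|\le\eta\qquad\mbox{in }\mathcal D=\{0<\xi<\xi_1,\ |s|<\rho\}.
\]
Subtract from $W$ the Newtonian potential of $\mathbf 1_{\mathcal D}\Delta W$. The result $\hat W$ is harmonic in $\mathcal D$, and $\|W-\hat W\|_{C^1}\le C\eta$.

Let $0<\xi_0<\xi_1$, and suppose that $d=\min(\xi_0,\xi_1-\xi_0)\ge\sqrt\eta$. The mean value property, with a radial mollifier of width $cd$, gives $|\nabla^2\hat W|\le C+C\eta/d\le C$ within distance $cd$ of the curve $p(\xi_0,\cdot)$. A bounded harmonic function on a ball extends holomorphically, with a comparable bound, to a complex ball of comparable radius. So Lemma \ref{hol} applies with $r=cd$ and a fixed $K$.

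The resulting $\hat h$ is bounded by $C$ on a disc of radius $cd$ around $\xi_0$. On the real diameter it differs from $h$ by at most $C\eta$. In particular $|\hat h|\le m(\xi_0)+C\eta$ on the left half of that diameter. The two-constants theorem then gives
\begin{equation}\label{step}
m(\xi_0+cd)\le C\big(m(\xi_0)+\eta\big)^{\vartheta},
\end{equation}
where $c$, $C$ and $\vartheta\in(0,1)$ do not depend on $\xi_0$ or $\xi_1$.

Let $M$ be large, and set $d_1=\ell_1^{-2/M}$. If $\xi_1$ is small, Lemma \ref{fast} gives $d_1\le\xi_1^2$ and $m(d_1)\le\eta$. Also $d_1\ge\sqrt\eta$. We can go from $d_1$ to $\xi_1-d_1$ in $O(\log(1/d_1))$ steps of the form (\ref{step}), each with $d\ge d_1$. Therefore
\[
\ell(\xi_1-d_1)\ge d_1^{C_0}\ell_1^2-C=\ell_1^{2-2C_0/M}-C,
\]
with $C_0\ge1$ independent of $M$. Choosing $M=8C_0$, we conclude that for all small $\xi_1$,
\[
\ell\big(\xi_1-\ell(\xi_1)^{-2/M}\big)\ge\ell(\xi_1)^{3/2}.
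\]

Now iterate, with $d_j=\ell(\xi_j)^{-2/M}$ and $\xi_{j+1}=\xi_j-d_j$. Then $d_{j+1}\le d_j^{3/2}$, and so $\sum_jd_j\le2\xi_1^2$. Thus $\xi_j\ge\xi_1/2$ for all $j$, while $\ell(\xi_j)\to\infty$. This gives $m(\xi_1/2)=0$, which contradicts (\ref{m}). $\square$\\

\noindent{\bf Proof of Theorem \ref{local}.} Let $T$ be the least period of $\gamma$. By hypothesis, some iterate of the return map has a non-isolated fixed point on $\gamma$, so one multiplier is a root of unity. The product of the two multipliers is $e^{\kappa T}>1$. Hence they are either $1$ and $e^{\kappa T}$, or $-1$ and $-e^{\kappa T}$. We carry out the construction of Part A in a tube around $\gamma$ in the first case, and in the double cover of such a tube in the second.

Let $F$ be the set of condensation points of $\{h=0\}$, that is, the points each of whose neighborhoods contains uncountably many zeros. The set $F$ is closed, has no isolated point, and contains $0$. Its complement contains only countably many zeros.

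Suppose that $F$ is not a neighborhood of $0$. Then some complementary interval of $F$ has an endpoint $\xi_0\in F$ that is as close to $0$ as we wish. The zeros of $h$ accumulate at $\xi_0$ from one side, and they are nowhere dense on the other. In the case of the double cover, the deck transformation exchanges the zeros on the two sides of $0$, so $\xi_0\ne0$.

In either case, the streamline $p(\xi_0,\cdot)$ is a simple closed curve in $\R^3$ with positive multipliers, one of which equals $1$. Apply Part A to this streamline, reversing $\xi$ if necessary. The new function $h$ describes the same nearby closed streamlines, in the same order. This contradicts Proposition \ref{edge}.

Hence $h$ vanishes near $0$, and the closed streamlines near $\gamma$ fill the surface $s=0$. This surface is an annulus in the first case and projects to a M\"obius band in the second. $\square$

\begin{thebibliography}{99}
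\bibitem{ang} S. Angenent, {\it Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 115} (1990), 91--107.
\bibitem{arn} V. I. Arnold, {\it Sur la topologie des \'ecoulements stationnaires des fluides parfaits}, C. R. Acad. Sci. Paris {\bf 261} (1965), 17--20.
\bibitem{cfl} X. Cabr\'e, E. Fontich and R. de la Llave, {\it The parameterization method for invariant manifolds I, II}, Indiana Univ. Math. J. {\bf 52} (2003), 283--328, 329--360.
\bibitem{chae} D. Chae, {\it Nonexistence of self-similar singularities for the 3D incompressible Euler equations}, Comm. Math. Phys. {\bf 273} (2007), 203--215.
\bibitem{cs} D. Chae and R. Shvydkoy, {\it On formation of a locally self-similar collapse in the incompressible Euler equations}, Arch. Ration. Mech. Anal. {\bf 209} (2013), 999--1017.
\bibitem{ch} J. Chen and T. Y. Hou, {\it Stable nearly self-similar blowup of the 2D Boussinesq and 3D Euler equations with smooth data I: Analysis}, arXiv:2210.07191.
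\bibitem{civ} P. Constantin, M. Ignatova and V. Vicol, {\it On putative self-similarity for incompressible 3D Euler}, arXiv:2602.17570.
\bibitem{elg} T. M. Elgindi, {\it Finite-time singularity formation for $C^{1,\alpha}$ solutions to the incompressible Euler equations on $\R^3$}, Ann. of Math. {\bf 194} (2021), 647--727.
\bibitem{eps} J. Escher, J. Pr\"uss and G. Simonett, {\it A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Dekker, 2003, 167--190.
\bibitem{fri} A. Friedman, {\it On the regularity of the solutions of nonlinear elliptic and parabolic systems of partial differential equations}, J. Math. Mech. {\bf 7} (1958), 43--59.
\bibitem{gda} A. Ganeshram, V. Duruisseaux and A. Anandkumar, {\it Self-similar singularity of the Euler equations on $\R^3$}, arXiv:2609.10867.
\bibitem{gt} D. Gilbarg and N. S. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
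\bibitem{glp} J. Ginibre, M. Le Berre and Y. Pomeau, {\it Conservation of the circulation for the Euler and Euler-Leray equations}, arXiv:1904.02387.
\bibitem{kn} H. Koch and N. Nadirashvili, {\it Partial analyticity and nodal sets for nonlinear elliptic systems}, arXiv:1506.06224.
\bibitem{ler} J. Leray, {\it Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. {\bf 63} (1934), 193--248.
\bibitem{lev} N. Levinson, {\it Gap and Density Theorems}, Amer. Math. Soc., 1940.
\bibitem{lm} J.-L. Lions and E. Magenes, {\it Non-Homogeneous Boundary Value Problems and Applications III}, Springer, 1973.
\bibitem{nad} N. Nadirashvili, {\it On stationary solutions of two-dimensional Euler equation}, arXiv:1206.5312.
\bibitem{nrs} J. Ne\v cas, M. R\r u\v zi\v cka and V. \v Sver\'ak, {\it On Leray's self-similar solutions of the Navier-Stokes equations}, Acta Math. {\bf 176} (1996), 283--294.
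\bibitem{oai} OpenAI, {\it Finite time blowup for the Euler equation}, preprint, 2026.
\bibitem{pom} Y. Pomeau, {\it Equation for self-similar singularity of Euler 3D}, arXiv:1611.06595.
\bibitem{swzz} F. Shao, D. Wei, P. Zhang and Z. Zhang, {\it Self-similar blow-up solutions of $d$-dimensional incompressible Euler equations with $C^{1,(1-2/d)-}$ velocity}, arXiv:2605.19716.
\bibitem{swz} F. Shao, D. Wei and Z. Zhang, {\it Finite-time blow-up for axisymmetric Euler equations with swirl}, arXiv:2612.10322.
\bibitem{tsai} T.-P. Tsai, {\it On Leray's self-similar solutions of the Navier-Stokes equations satisfying local energy estimates}, Arch. Ration. Mech. Anal. {\bf 143} (1998), 29--51.
\end{thebibliography}
\end{document}
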